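\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\zk}{\mathcal Z_K}
\newcommand{\hz}[1]{\widehat{\mathcal Z}_{#1}}
\newcommand{\R}{\mathbb R}
\renewcommand{\k}{\mathbf k}

\begin{document}

\title[Collapse Maps and Unstable Splittings]{Collapse Maps and Unstable Splittings of $\frac{n}{3}$-Neighbourly Moment-Angle Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, 55P45, 55U10, 13F55}
\keywords{moment-angle complex, co-$H$-space, Golod ring, neighbourly simplicial complex}

\begin{abstract}
Beben and Grbi\'c determined when the moment-angle complex of an $\frac{n}{3}$-neighbourly simplicial complex $K$ on $n$ vertices is a co-$H$-space. We give a short, direct proof of their theorem, which needs only that $K$ has no three pairwise disjoint non-faces.
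\end{abstract}

\maketitle

\section{Introduction}

The \emph{Golod} property of a simplicial complex $K$ on $[n]=\{1,\ldots,n\}$, over a field $\k$, asks that all products and higher Massey products of positive degree classes vanish in the Koszul homology of its Stanley--Reisner ring $\k[K]$. This algebra is also the cohomology of the \emph{moment-angle complex} $\zk=(D^2,S^1)^K$, and it decomposes over the full subcomplexes $K_I$ (see~\cite{BP}):
$$
\mathrm{Tor}^+_{\k[v_1,\ldots,v_n]}(\k[K],\k)\cong \tilde H^*(\zk;\k)\cong\bigoplus_{\emptyset\neq I\subseteq[n]}\tilde H^*(\Sigma^{|I|+1}|K_I|;\k).
$$
Under this decomposition, products are computed by the inclusions
$$
\iota_{I,J}\colon |K_{I\cup J}|\longrightarrow |K_I\ast K_J|
$$
for disjoint non-empty $I,J\subseteq[n]$.

Bahri, Bendersky, Cohen and Gitler~\cite{BBCG1} realised the decomposition by a wedge splitting of $\Sigma\zk$, and Iriye and Kishimoto~\cite{IK} showed that this splitting desuspends exactly when $\zk$ is a co-$H$-space. Golodness alone does not force this to happen~\cite{IY}. Beben and Grbi\'c found a homotopy theoretic version of Golodness which does, provided that $K$ is \emph{$\frac n3$-neighbourly}, meaning that every non-face has more than $\frac n3$ vertices.

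\begin{theorem}[Beben--Grbi\'c~\cite{BG2}]
\label{TMain}
For an $\frac n3$-neighbourly complex $K$ on $[n]$, the following are equivalent:
\begin{enumerate}
\item $\zk$ is a co-$H$-space;
\item $\zk\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma^{|I|+1}|K_I|$;
\item $\Sigma^{|I\cup J|}\iota_{I,J}$ is nullhomotopic for all disjoint non-empty $I,J\subseteq[n]$.
\end{enumerate}
\end{theorem}

Their proof of sufficiency rests on a coherence criterion from~\cite{BG1}, which is established there using a model for $\Omega\zk$ by labelled configuration spaces. They verify the criterion by analysing a space of clustered configurations on an interval. We give a direct proof that uses neither step and yields more.

\begin{theorem}
\label{TGeneral}
Conditions $(1)$, $(2)$ and $(3)$ are equivalent for every complex $K$ that has no three pairwise disjoint non-faces.
\end{theorem}

The idea is to map $\zk$ to the product of the expected wedge summands, using one collapse map for each non-face, with the collapses centred at different points of the circle. Two of these maps can be non-trivial at the same point only if their non-faces are disjoint. So the map leaves the wedge only on a family of disjoint closed sets, one for each pair of disjoint non-faces. On each of these sets, a nullhomotopy from $(3)$ pushes it back.

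\begin{remark}
The hypothesis of Theorem~\ref{TGeneral} is suggested by the heuristic in~\cite{BG2} that no coherence should be needed when threefold joins of full subcomplexes are contractible. Separating the pairs $(I,J)$ by disjoint open sets is also a feature of that paper. In algebra, Katth\"an~\cite[Section~5]{Ka} uses the fact that a first non-trivial Massey product of order $r$ requires $r$ pairwise disjoint non-faces.

Section~\ref{SBackground} reproves known facts in a convenient model: the arguments for Lemma~\ref{LSplitting} and Proposition~\ref{PNecessary} are essentially those of~\cite{IK} and~\cite{BG1,BG2}. That overlapping subsets contribute nothing to the reduced diagonal of $\zk$ is known from~\cite{BBCG2}, and compressing a map into a wedge one cone at a time is classical~\cite{BH}. Our contribution is to choose the collapse maps so that these compressions do not interfere with one another.
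\end{remark}

\begin{example}
Suppose any two non-faces of $K$ meet, as they do when $K$ is $\frac n2$-neighbourly. Then there is nothing to push back, and the collapse maps themselves form a homotopy equivalence as in $(2)$. The splitting in this case is due to Tril~\cite[Proposition~5.3]{Tr}, who obtained it from diagonal arrangement complements.
\end{example}

\begin{example}
Suppose $K$ has a face with $n-2$ vertices. Every non-face contains one of the other two vertices, so Theorem~\ref{TGeneral} applies. Such a complex may have a missing edge, and then it is not $\frac n3$-neighbourly for $n\geq 6$.
\end{example}

\section{Some Background}
\label{SBackground}

\subsection{Conventions}

As in~\cite{BG2}, every singleton of $[n]$ is a face of $K$. A \emph{non-face} is any subset of $[n]$ that is not in $K$, minimal or not. Suspensions are unreduced. Reducing them changes our spaces and maps only up to natural homotopy equivalence.

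We use two classical theorems (see~\cite[Chapters~7 and~8]{Sp}). By Whitehead's theorem, a homology isomorphism between simply connected $CW$-complexes is a homotopy equivalence. By Freudenthal's theorem, suspension $[X,Y]\to[\Sigma X,\Sigma Y]$ is bijective for $CW$-complexes $X$ and $Y$ such that $Y$ is $m$-connected, $m\geq1$, and $\dim X\leq 2m$.

\subsection{Moment-Angle Complexes}

Let $H\subset\mathbb C$ be the closed upper half-plane. We take $D^2=H\cup\{\infty\}$ and $S^1=\R\cup\{\infty\}$, based at $\infty$, so that
$$
\zk=\bigl\{z\in (D^2)^n \bigm| \{i\mid z_i\notin S^1\}\in K\bigr\}.
$$
Give $D^2$ the three cells $\infty$, $\R$ and $H-\R$. Then $\zk$ is a subcomplex of $(D^2)^n$. It contains the $2$-skeleton, so it is simply connected.

Let $B=\{w\in H\mid |w|\leq 1\}$ be the unit half-disk. For a complex $L$ on a non-empty vertex set $I$, put
$$
C_L=\bigl\{w\in B^I\bigm| \{i\mid w_i\notin\R\}\in L\bigr\},\qquad
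A_L=\bigl\{w\in C_L\bigm| \max_i|w_i|=1\bigr\}.
$$
Then $(C_L,A_L)$ is a $CW$-pair, and scaling exhibits $C_L$ as the cone on $A_L$. Radial projection onto the set $\sum_i|\mathrm{Re}\,w_i|+\sum_i\mathrm{Im}\,w_i=1$ identifies $A_L$ with the join $S^{|I|-1}\ast|L|$. Hence
\begin{equation}
\label{ESuspension}
A_L\cong\Sigma^{|I|}|L|,\qquad C_L/A_L\cong\Sigma^{|I|+1}|L|,
\end{equation}
naturally for inclusions of complexes on the vertex set $I$.

For $L=K_I$ we write $C_I$, $A_I$ and $\hz I=C_I/A_I$. The space $\hz I\cong\Sigma^{|I|+1}|K_I|$ is simply connected, and it is contractible if $I\in K$. For $L=K_I\ast K_J$, with $I$ and $J$ disjoint and non-empty, we have $C_L=C_I\times C_J$, and $A_L$ is
$$
A_{I,J}=(A_I\times C_J)\cup(C_I\times A_J).
$$
By~\eqref{ESuspension}, the inclusion $j\colon C_{I\cup J}\to C_I\times C_J$ restricts to
\begin{equation}
\label{EInclusion}
\Sigma^{|I\cup J|}\iota_{I,J}\colon A_{I\cup J}\longrightarrow A_{I,J},
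\end{equation}
and the induced map of quotients $\hat\jmath\colon\hz{I\cup J}\to\hz I\wedge\hz J$ is the suspension of~\eqref{EInclusion}.

\subsection{Collapse Maps}

Given $\emptyset\neq I\subseteq[n]$ and a centre $c\in\R^I$, define a based map $q_{I,c}\colon\zk\to\hz I$ by
$$
q_{I,c}(z)=
\begin{cases}
(z_i-c_i)_{i\in I} & \text{if }|z_i-c_i|\leq1\text{ for all }i\in I;\\
\ast & \text{otherwise}.
\end{cases}
$$
This is continuous in $(z,c)$, so its homotopy class does not depend on $c$.

Choose a real number $t_I$ for each non-face $I$, in such a way that
\begin{equation}
\label{EApart}
|t_I-t_J|>2\quad\text{whenever }I\neq J.
\end{equation}
Let $f_I$ be the map $q_{I,c}$ with centre $c=(t_I,\ldots,t_I)$, and set
$$
f=(f_I)\colon\zk\longrightarrow P=\prod_{I\notin K}\hz I,\qquad W=\bigvee_{I\notin K}\hz I\subseteq P.
$$
Up to contractible summands, $W$ is the wedge in condition $(2)$.

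\begin{lemma}
\label{LHomology}
The maps $f_I$ induce an isomorphism $\tilde H_*(\zk)\to\bigoplus_{I\notin K}\tilde H_*(\hz I)$.
\end{lemma}

\begin{proof}
Apart from the basepoint, $\zk$ has one cell $e_{\sigma,S}$ for each non-empty $S\subseteq[n]$ and $\sigma\in K_S$. It consists of the points whose finite coordinates are indexed by $S$ and whose coordinates outside $S^1$ are indexed by $\sigma$, and it has dimension $|S|+|\sigma|$. Similarly, $\hz I$ has one cell of dimension $|I|+|\sigma|$ for each $\sigma\in K_I$, apart from the basepoint.

The map $q_{I,c}$ sends $e_{\sigma,S}$ to the basepoint if $I\not\subseteq S$, and into a lower dimensional skeleton if $I\subsetneq S$. If $I=S$, it maps this cell with degree $\pm1$ onto the cell indexed by $\sigma$. So the collapse maps, one for each non-empty $I$, give an isomorphism from the reduced cellular chain complex of $\zk$ to the direct sum of those of the $\hz I$. The summands with $I\in K$ are acyclic.
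\end{proof}

\subsection{Splitting Conditions}

The next two statements hold for every $K$.

\begin{lemma}
\label{LSplitting}
Conditions $(1)$ and $(2)$ are each equivalent to the existence of a homotopy from $f$ to a map $g\colon\zk\to W\subseteq P$. Any such $g$ is a homotopy equivalence onto $W$.
\end{lemma}

\begin{proof}
The components of such a map $g$ are homotopic to the $f_I$. By Lemma~\ref{LHomology} and Whitehead's theorem, $g$ is a homotopy equivalence, which gives $(2)$. Next, $(2)$ implies $(1)$, since a wedge of suspensions is a co-$H$-space. Finally, assume $(1)$. Iterating the comultiplication gives a map $\psi\colon\zk\to\bigvee_{I\notin K}\zk$ whose components are homotopic to the identity. Then $g=(\bigvee f_I)\circ\psi$ is homotopic to $f$ in $P$.
\end{proof}

\begin{proposition}
\label{PNecessary}
Condition $(1)$ implies condition $(3)$.
\end{proposition}

\begin{proof}
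If $I$ or $J$ is a face then $|K_I\ast K_J|$ is contractible, so let $I$ and $J$ be disjoint non-faces. Let $c\in\R^{I\cup J}$ equal $t_I$ on $I$ and $t_J$ on $J$. Then $\hat\jmath\circ q_{I\cup J,c}$ is equal to the composite
$$
\zk\stackrel{f}{\longrightarrow}P\longrightarrow\hz I\times\hz J\longrightarrow\hz I\wedge\hz J.
$$
This is nullhomotopic, because $f$ deforms into $W$ by Lemma~\ref{LSplitting}. By the same lemma, $q_{I\cup J,c}\simeq f_{I\cup J}$ is homotopic to an equivalence $\zk\to W$ followed by the projection onto a summand, so it has a right homotopy inverse. Therefore $\hat\jmath$ is nullhomotopic.

Put $m=|I\cup J|$. Then $A_{I\cup J}$ has dimension at most $2m-1$, and $A_{I,J}$ is $m$-connected, being the $m$-fold suspension of the connected complex $|K_I\ast K_J|$. As $\hat\jmath$ is the suspension of~\eqref{EInclusion}, Freudenthal's theorem shows that~\eqref{EInclusion} is nullhomotopic.
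\end{proof}

\section{Proof of Theorems~\ref{TMain} and~\ref{TGeneral}}

\begin{lemma}
\label{LCompress}
If $K$ satisfies $(3)$ and has no three pairwise disjoint non-faces, then $f$ is homotopic to a map into $W$.
\end{lemma}

\begin{proof}
The map $f_I$ takes the value $\ast$ outside the closed set
$$
N_I=\bigl\{z\in\zk\bigm| |z_i-t_I|\leq 1\text{ for all }i\in I\bigr\}.
$$
If two distinct non-faces $I$ and $J$ share a vertex, then $N_I\cap N_J=\emptyset$ by~\eqref{EApart}. By hypothesis, therefore, no point lies in three of the sets $N_I$. It follows that the closed sets $N_{I,J}=N_I\cap N_J$, indexed by unordered pairs of disjoint non-faces, are pairwise disjoint. Outside their union at most one component of $f(z)$ differs from $\ast$, so $f(z)\in W$.

Fix a pair $\{I,J\}$. On $N_{I,J}$, all components of $f$ other than $f_I$ and $f_J$ take the value $\ast$. So the restriction of $f$ to $N_{I,J}$ is the composite
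$$
N_{I,J}\stackrel{p}{\longrightarrow}C_{I\cup J}\stackrel{j}{\longrightarrow}C_I\times C_J\stackrel{\pi}{\longrightarrow}\hz I\times\hz J\subseteq P,
$$
where $p(z)=\bigl((z_i-t_I)_{i\in I},(z_i-t_J)_{i\in J}\bigr)$ and $\pi$ is the product of the quotient maps. Note that $\pi(A_{I,J})\subseteq W$.

By $(3)$, the inclusion~\eqref{EInclusion} extends over the cone on its domain to a map $r\colon C_{I\cup J}\to A_{I,J}$. The maps $j$ and $r$ agree on $A_{I\cup J}$, and $C_I\times C_J$ is contractible. Hence there is a homotopy $h_s\colon C_{I\cup J}\to C_I\times C_J$ from $j$ to $r$ that is stationary on $A_{I\cup J}$. Then $\pi\circ h_s\circ p$ deforms the restriction of $f$ to $N_{I,J}$ into $W$.

This deformation is stationary on $p^{-1}(A_{I\cup J})$, the set of points of $N_{I,J}$ at which one of the defining inequalities is an equality. That set contains the frontier of $N_{I,J}$ in $\zk$. Since the finitely many closed sets $N_{I,J}$ are disjoint, their deformations glue with the stationary homotopy on the rest of $\zk$. The result is a based homotopy from $f$ to a map into $W$.
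\end{proof}

\begin{proof}[Proof of Theorem~\ref{TGeneral}]
Conditions $(1)$ and $(2)$ are equivalent by Lemma~\ref{LSplitting}, and they imply $(3)$ by Proposition~\ref{PNecessary}. The converse follows from Lemmas~\ref{LCompress} and~\ref{LSplitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
Every non-face has more than $\frac n3$ vertices, so no three of them are pairwise disjoint, and Theorem~\ref{TGeneral} applies.
\end{proof}

\end{document}
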